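\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\li}{{\rm Li}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSL}{{\rm PSL}(2,\mathbb{C})}
\newcommand{\SL}{{\rm SL}(2,\mathbb{C})}
\newcommand{\w}{{\bf w}}

\begin{document}

\title{A short proof of the existence of a solution for the colored Jones potential function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho proved that every boundary-parabolic representation of a link group is induced by a solution of the equations attached to the colored Jones potential function of any diagram of the link. We give a short proof. We place vectors at four vertices of the octahedron of a crossing and observe that the other two vertices are their differences. Three determinant identities then give the non-degeneracy, the equations and the holonomy.
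\end{abstract}

\section{Introduction}\label{sec1}

Kashaev's volume conjecture \cite{Kashaev} concerns the growth of an invariant which is a special value of the colored Jones polynomial \cite{MM}. The optimistic limit replaces this asymptotic problem by the study of the critical points of a potential function. For the colored Jones polynomial, such a function was developed by Cho and Murakami \cite{CM}, and Cho \cite{ChoVol} put it in the following form.

Let $D$ be an oriented diagram\footnote{As usual, $D$ is connected and each component of $L$ has both an over-crossing and an under-crossing. These conventions are needed for the triangulation, and hence for $\rho_\w$, to be defined. Remark \ref{rmk2} treats other diagrams.} of a link $L$, and attach variables $w_1,\ldots,w_n$ to its regions $R_1,\ldots,R_n$. At a crossing $r$ labeled as in Figure \ref{fig1}(a) or (b), put
\begin{align*}
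W_r:=\pm\Big\{&-\li\Big(\frac{w_c}{w_b}\Big)-\li\Big(\frac{w_c}{w_d}\Big)+\li\Big(\frac{w_aw_c}{w_bw_d}\Big)
+\li\Big(\frac{w_b}{w_a}\Big)+\li\Big(\frac{w_d}{w_a}\Big)\\
&-\frac{\pi^2}{6}+\log\frac{w_b}{w_a}\log\frac{w_d}{w_a}\Big\},
\end{align*}
where $\pm$ is the sign of the crossing. The potential function is $W:=\sum_r W_r$, and its equations are
\[
\mathcal{I}:=\left\{\left.\exp\left(w_k\frac{\partial W}{\partial w_k}\right)=1\ \right|\ k=1,\ldots,n\right\}.
\]
A point $\w=(w_1,\ldots,w_n)$ is {\it essential} if no argument of a dilogarithm in $W$ is $0$, $1$ or $\infty$.

\begin{figure}[ht]
\centering\setlength{\unitlength}{0.55cm}\thicklines
\begin{picture}(8,7)
\put(6,6){\vector(-1,-1){4}}\put(2,6){\line(1,-1){1.8}}\put(4.2,3.8){\vector(1,-1){1.8}}
\put(3.6,2.2){$w_a$}\put(5.3,3.8){$w_b$}\put(3.6,5.4){$w_c$}\put(1.8,3.8){$w_d$}
\put(1.8,0.2){(a) Positive}
\end{picture}
\begin{picture}(8,7)
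\put(2,6){\vector(1,-1){4}}\put(6,6){\line(-1,-1){1.8}}\put(3.8,3.8){\vector(-1,-1){1.8}}
\put(3.6,2.2){$w_a$}\put(5.3,3.8){$w_b$}\put(3.6,5.4){$w_c$}\put(1.8,3.8){$w_d$}
\put(1.8,0.2){(b) Negative}
\end{picture}
\begin{picture}(8,7)
\put(6,6){\line(-1,-1){4}}\put(2,6){\line(1,-1){1.8}}\put(4.2,3.8){\line(1,-1){1.8}}
\put(3.4,2.2){$w_{00}$}\put(5.3,3.8){$w_{01}$}\put(3.4,5.4){$w_{11}$}\put(1.5,3.8){$w_{10}$}
\put(1,1.4){$Q_0$}\put(6.1,1.4){$P_0$}\put(6.1,6.1){$Q_1$}\put(1.1,6.1){$P_1$}
\put(1.2,0.2){(c) Octahedron}
\end{picture}
\caption{Labels at a crossing}\label{fig1}
\end{figure}

An essential solution $\w$ of $\mathcal{I}$ gives shapes to the five-term triangulation of $\mathbb{S}^3\backslash(L\cup\{\pm\infty\})$, where $\pm\infty$ are two extra points. Their holonomy is a representation $\rho_\w$ of $\pi_1(L):=\pi_1(\mathbb{S}^3\backslash L)$, whose complex volume can be read from $W$ at $\w$ \cite{ChoVol}. It is therefore important to know which representations occur. Cho gave the answer in \cite[Theorem 1.1]{Cho}.

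\begin{thm}[Cho]\label{thm1}
Let $D$ be a diagram of $L$ and let $\rho:\pi_1(L)\to\PSL$ be a boundary-parabolic\footnote{As in \cite{Cho}, the identity does not count as parabolic. We use only that the meridians have parabolic images.} representation. Then $\mathcal{I}$ has an essential solution $\w^{(0)}$ such that $\rho_{\w^{(0)}}$ is conjugate to $\rho$.
\end{thm}

The original proof uses the shadow-colorings of Inoue and Kabaya \cite{IK}, the Poincar\'e polyhedron theorem and a 2-3 move. It reaches $\mathcal{I}$ through Proposition 1.1 of \cite{ChoVol}, which identifies $\mathcal{I}$ with the hyperbolicity equations. Yoon \cite{Yoon} extended the theorem to non-parabolic representations. His proof passes through deformed Ptolemy assignments and also matches $\mathcal{I}$ with gluing equations. McPhail-Snyder \cite{MS} obtained a related result for octahedral coordinates by checking rational identities at each crossing and comparing representations of a groupoid.

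Our proof needs none of these tools. From earlier work it takes only the definitions of $W$ and $\rho_\w$. The point is that, for a unipotent matrix $X$ and a vector $P$ not fixed by it, the difference $XP-P$ spans the fixed line of $X$. So the octahedron at a crossing is described by four vectors and two differences, and the whole computation is Lemma \ref{lem}. One calculation serves all corners of both kinds of crossing, and $\mathcal{I}$ is verified directly, as a telescoping product.

Several ingredients are not new. The solution we obtain is Cho's. Equivariant vectors on the universal cover are the decorations of Zickert \cite{Zickert}. Choosing them generically at $\pm\infty$ is done in \cite{CYZ}, where the observation is credited to Seonhwa Kim, and in \cite{Yoon}. The ratio $z$ in Lemma \ref{lem} is, up to normalization, the side variable of \cite{ChoQ} and \cite{MS}, and it is known that the gluing equation of a region telescopes in side variables \cite{KKY}. Our contribution is the description by differences and the direct argument that it allows.

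\section{Construction of the solution}\label{sec2}

\subsection{Reviews on the five-term triangulation}\label{sec21}

We recall the definitions from Section 3 of \cite{ChoVol}. A {\it side} is a piece of $D$ between two consecutive crossings, and a {\it corner} is one of the four quadrants at a crossing.

Each crossing carries an octahedron with a horizontal square $P_0Q_0P_1Q_1$, an apex $F$ on the over-strand and an apex $E$ on the under-strand.\footnote{In \cite{ChoVol}, the $P_i$ are called B, D and the $Q_j$ are called A, C.} The vertices $P_i$ become $+\infty$ and the vertices $Q_j$ become $-\infty$. The four edges $P_iQ_j$ correspond to the four corners, as in Figure \ref{fig1}(c), and we write $w_{ij}$ for the variable at the corner of $P_iQ_j$. Thus changing $i$ means stepping across the over-strand, and changing $j$ means stepping across the under-strand. The octahedra are glued as follows.

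\begin{itemize}
\item[(G1)] The edge $FP_0$ is glued to $FP_1$, so that the triangle $FP_0P_1$ closes up around the over-strand along a meridian. Likewise $EQ_0$ is glued to $EQ_1$ around the under-strand.
\item[(G2)] The faces $P_iQ_jF$ and $P_iQ_jE$ belong to the two sides of their corner, on the over-strand and the under-strand respectively. When a side joins two corners of a region, the two faces belonging to it at these corners are glued, horizontal edge to horizontal edge. So the horizontal edges in $R_k$ become one edge $\ell_k$, which runs from $+\infty$ through $R_k$ to $-\infty$. The octahedra at the corners of $R_k$ surround $\ell_k$ in cyclic order.
\end{itemize}

For vectors in $\C^2$, put
\[
[U,V]:=\det(U,V),\qquad
\langle V_0,V_1,V_2,V_3\rangle:=\frac{[V_0,V_3]\,[V_1,V_2]}{[V_0,V_2]\,[V_1,V_3]}.
\]
The second expression is the cross-ratio of the corresponding points of $\mathbb{CP}^1$. Each octahedron is cut into five tetrahedra, to which $\w$ assigns the shapes
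\begin{equation}\label{shape}
\langle P_1,P_0,F,Q_j\rangle=\frac{w_{1j}}{w_{0j}},\quad
\langle P_i,E,Q_0,Q_1\rangle=\frac{w_{i1}}{w_{i0}},\quad
\langle P_0,P_1,Q_1,Q_0\rangle=\frac{w_{00}w_{11}}{w_{01}w_{10}},
\end{equation}
for $i,j\in\{0,1\}$. This is the assignment of \cite{ChoVol} and \cite[Section 2.3]{Cho}, with $(w_{00},w_{10},w_{01},w_{11})$ equal to $(w_a,w_d,w_b,w_c)$ at a positive crossing and to $(w_a,w_b,w_d,w_c)$ at a negative one. The conditions (\ref{shape}) are unchanged if we exchange the names of $P_0,P_1$ or of $Q_0,Q_1$. Hence any corner may be given the index $00$.

Lift the triangulation to the universal cover. The lifts of $+\infty$ form a free orbit of $\pi_1(L)$, and so do those of $-\infty$. We call the remaining ideal vertices {\it cusps}. Each cusp $v$ has an oriented meridian $\mu_v$ in its stabilizer, and $\mu_{\gamma v}=\gamma\mu_v\gamma^{-1}$. In a lifted octahedron, (G1) says that
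\begin{equation}\label{twist}
P_1=\mu_F^{\pm1}P_0,\qquad Q_1=\mu_E^{\pm1}Q_0.
\end{equation}

A {\it developing map} for $\w$ is a map $\delta$ from the lifted ideal vertices to $\mathbb{CP}^1$ which gives every lifted tetrahedron its shape (\ref{shape}). The position of one tetrahedron determines those of its neighbors, so $\delta$ is unique up to $\PSL$. The representation $\rho_\w$ is defined, up to conjugation, by $\delta(\gamma v)=\rho_\w(\gamma)\delta(v)$. This is Yoshida's construction; see \cite{LTY} or \cite[Section 2]{KKY}.

\subsection{The four vectors at a crossing}\label{sec22}

We first write out $\mathcal{I}$. Since $x\,\li'(x)=-\log(1-x)$, at a positive crossing we have
\[
\exp\Big(w_a\frac{\partial W_r}{\partial w_a}\Big)=\frac{(w_b-w_a)(w_d-w_a)}{w_bw_d-w_aw_c},\qquad
\exp\Big(w_b\frac{\partial W_r}{\partial w_b}\Big)=\frac{w_aw_c-w_bw_d}{(w_a-w_b)(w_c-w_b)}.
\]
The formulas for $w_c$ and $w_d$ are obtained by exchanging $a\leftrightarrow c$ and $b\leftrightarrow d$, and a negative crossing gives the reciprocals. In all cases, a corner with index $00$ contributes $\tau^{\epsilon}$, where
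\[
\tau:=\frac{(w_{10}-w_{00})(w_{01}-w_{00})}{w_{01}w_{10}-w_{00}w_{11}}.
\]
The sign is read from Figure \ref{fig1}. Walking along the boundary of the region with the region on our left, we have $\epsilon=1$ if we leave the corner along the over-strand, and $\epsilon=-1$ otherwise. By the chain rule, $\mathcal{I}$ consists of the equations
\begin{equation}\label{I}
\prod_{\text{corners of }R_k}\tau^{\epsilon}=1\qquad(k=1,\ldots,n).
\end{equation}

\begin{lem}\label{lem}
For $P_0,P_1,Q_0,Q_1\in\C^2$, put
\[
F:=P_1-P_0,\qquad E:=Q_1-Q_0,\qquad w_{ij}:=[P_i,Q_j].
\]
Assume that all $w_{ij}$ are non-zero, and that each $P_i$ and each $Q_j$ has non-zero determinant with both $E$ and $F$. Then the equalities (\ref{shape}) hold, none of their values is $0$, $1$ or $\infty$, and
\[
\tau=\frac{z(F)}{z(E)},\qquad\text{where }\ z(V):=\frac{[Q_0,V]}{[P_0,V]}.
\]
\end{lem}

\begin{proof}
The $2\times2$ matrix $(w_{ij})$ has determinant $[P_0,P_1][Q_0,Q_1]=[P_0,F][Q_0,E]$, by the product rule for determinants. Together with bilinearity, this gives
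\begin{equation}\label{three}
w_{1j}-w_{0j}=[F,Q_j],\quad w_{i1}-w_{i0}=[P_i,E],\quad w_{01}w_{10}-w_{00}w_{11}=[F,P_0][Q_0,E].
\end{equation}
These numbers are non-zero, so no ratio in (\ref{shape}) equals $1$, and substituting them into $\tau$ gives $z(F)/z(E)$. The first two equalities in (\ref{shape}) follow by canceling $[P_0,F]=[P_1,F]$ and $[E,Q_0]=[E,Q_1]$. The last is the definition of the cross-ratio.
\end{proof}

\subsection{Formula of the solution $\w^{(0)}$}\label{sec23}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lift the image of each Wirtinger generator to its matrix of trace $2$. Conjugation preserves the trace, so the Wirtinger relations still hold. We obtain a lift to $\SL$, again denoted by $\rho$. For a cusp $v$ and $X=\rho(\mu_v)^{\pm1}$, the matrix $X-I$ is non-zero and nilpotent. Its kernel and its image are therefore the same line $\lambda_v\subset\C^2$, and $\lambda_{\gamma v}=\rho(\gamma)\lambda_v$.

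Choose a vector $p$ outside all the lines $\lambda_v$. Then choose $q$ outside all the lines $\lambda_v$ and $\C\rho(\gamma)p$. This is possible because only countably many lines are excluded. Place $p$ at one lift of $+\infty$ and $q$ at one lift of $-\infty$, and place $\rho(\gamma)p$ and $\rho(\gamma)q$ at their translates by $\gamma$. We denote such a vertex and its vector by the same letter. No vector lies on any $\lambda_v$, and a vector over $+\infty$ is never parallel to one over $-\infty$. Define
\begin{equation}\label{main}
w_k^{(0)}:=[P,Q]\neq0,
\end{equation}
where $P$ and $Q$ are the initial and terminal vertices of a lift of $\ell_k$. As $\rho$ preserves determinants, the choice of the lift does not matter.

In any lifted octahedron, (\ref{twist}) gives $P_1-P_0=(X-I)P_0$ with $X=\rho(\mu_F)^{\pm1}$. Since $P_0\notin\lambda_F$, this difference spans $\lambda_F$. In the same way $Q_1-Q_0$ spans $\lambda_E$. So Lemma \ref{lem} applies to every lifted octahedron, and its $w_{ij}$ are the values (\ref{main}) at the four corners. In particular, $\w^{(0)}$ is essential.

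To verify (\ref{I}), fix a lift $PQ$ of $\ell_k$, and give it the index $00$ in each octahedron around it. The function $z(V)=[Q,V]/[P,V]$ is then the same for all these octahedra, and it depends only on the line of $V$. By (G2), each side $e$ of $R_k$ gives a face containing $PQ$, shared by the octahedra at the two ends of $e$. Let $z_e$ be the value of $z$ on the line of its third vertex. Suppose we enter a corner along $e$ and leave it along $e'$. The apex belonging to $e'$ is $F$ if $\epsilon=1$ and $E$ if $\epsilon=-1$. In both cases Lemma \ref{lem} gives
\[
\tau^{\epsilon}=z_{e'}/z_e.
\]
The product of these ratios around $R_k$ is $1$. Hence $\w^{(0)}$ solves $\mathcal{I}$.

Finally, let $\delta$ send each cusp $v$ to $\lambda_v$, and each lift of $\pm\infty$ to the line of its vector. By Lemma \ref{lem}, $\delta$ gives every tetrahedron its shape (\ref{shape}), so it is a developing map for $\w^{(0)}$. It is $\rho$-equivariant by construction. Therefore its holonomy $\rho_{\w^{(0)}}$ is $\rho$.
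\end{proof}

The next two remarks are not needed for the proof.

\begin{rmk}\label{rmk1}
Lift all the edges $\ell_k$ from the vertex carrying $p$, and let $s_k$ be the vectors at their other ends. If $R_k$ and $R_l$ share a side, then the loop $\ell_l\ell_k^{-1}$ is the Wirtinger generator of that side or its inverse, and $s_l=Xs_k$ for its image $X$. Thus (\ref{main}) is Cho's formula
\[
w_k^{(0)}=\det(p,s_k).
\]
The choice of $p$ and $q$ entered only through the hypothesis of Lemma \ref{lem}. By (\ref{three}), that hypothesis is equivalent to $\w^{(0)}$ being essential. So in practice any $p$ and $q$ giving an essential point will do.
\end{rmk}

\begin{rmk}\label{rmk2}
The equations can be verified without the triangulation. On an arbitrary diagram, start with $q$ in one region and define the $s_k$ by the rule $s_l=Xs_k$, which is consistent by the Wirtinger relations. At a corner of $R_k$, let $X$ and $Y$ be the matrices carrying $s_k$ across the over-strand and the under-strand. The opposite corner carries $XYs_k$, so Lemma \ref{lem} applies to
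\[
P_0=p,\quad P_1=X^{-1}p,\quad Q_0=s_k,\quad Q_1=Ys_k.
\]
Here $F$ and $E$ span the fixed lines of $X$ and $Y$, and (\ref{I}) telescopes along each boundary component of $R_k$. Hence $w_k=[p,s_k]$ is an essential solution even when $D$ violates the conventions of Section \ref{sec1}. If $D$ is disconnected, the octahedra of different pieces are not glued to each other, and the statement about holonomy applies piece by piece.
\end{rmk}

\section{Examples}\label{sec3}

\subsection{Trefoil knot $3_1$}

We use the representation of \cite[Section 3.2]{Cho}, on the diagram with three positive crossings. Let $R_1,R_5$ be the triangles and $R_2,R_3,R_4$ the bigons, so that the indices $(a,b,c,d)$ at the crossings are $(2,1,3,5)$, $(4,1,2,5)$ and $(3,1,4,5)$. Passing from $R_5$ into $R_k$ multiplies by $X_k$, where
\[
X_2=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
X_3=\begin{pmatrix}0&-1\\1&2\end{pmatrix},\quad
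X_4=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]
Passing from $R_5$ to $R_1$ multiplies by $X_2X_3=X_4X_2=X_3X_4$. With $p=\binom{2}{1}$ and $s_5=\binom{t}{1}$, we find
\[
\w^{(0)}=(2t+3,\ t+2,\ 2t+5,\ 3-t,\ 2-t),
\]
which is essential for $t\notin\{-\frac52,-2,-\frac32,-1,0,2,3\}$. The factors $\tau^\epsilon$ are as follows, and each column has product $1$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccc}
 &R_1&R_2&R_3&R_4&R_5\\ \hline
(2,1,3,5)&-2(t+1)&\frac{t}{2(t+1)}&-\frac{3}{2(t+1)}& &\frac{2(t+1)}{3t}\\
(4,1,2,5)&\frac{t}{3(t+1)}&\frac{2(t+1)}{t}& &\frac{3}{t}&\frac{t}{2}\\
(3,1,4,5)&-\frac{3}{2t}& &-\frac{2(t+1)}{3}&\frac{t}{3}&\frac{3}{t+1}
\end{array}
\]
The last column consists of ratios of $\frac t2$, $\frac{t+1}{3}$ and $1$, which are the values of $z$ on the fixed lines of $X_2$, $X_3$ and $X_4$. For $t=1$ we recover the values $5,3,7,2,1$ of \cite{Cho}.

\subsection{Abelian representations}

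Let $D$ be any diagram, and send every Wirtinger generator to $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. With $p=\binom10$ and $q=\binom1t$, where $t\notin\mathbb{Z}$, we obtain $w_k^{(0)}=t+n_k$. Here the integers $n_k$ are an Alexander numbering of the regions. At every crossing $E$ and $F$ are parallel, so every $\tau$ equals $1$. Such crossings need no separate treatment, because the determinant $[E,F]$ never occurs in Lemma \ref{lem}.

\end{document}
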